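\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{con*}{Conjecture}
\theoremstyle{definition}
\newtheorem*{ex*}{Example}
\newtheorem*{cons*}{Construction}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{Upper bounds for flag polytopes with any number of facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the upper bound problem for flag simple polytopes, flag homology spheres and flag homology manifolds. We prove that among flag simple $6$-polytopes with $n$ facets the product of three polygons of nearly equal sizes has the most faces of each dimension, and that no other has as many vertices. This is the Lutz--Nevo conjecture in that dimension, for every $n$. In every even dimension we obtain two sharp nonlinear inequalities between face numbers, again for every $n$. In dimensions $8$ and higher we prove parts of the conjecture only under additional hypotheses.
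\end{abstract}
\maketitle

\section{Introduction}
The $f$-vectors of simple polytopes are described by the $g$-theorem, and no such description is known for flag simple polytopes. The lower bounds for them are the subject of Gal's conjecture \cite{Gal}, and upper bounds were proposed by Nevo and Petersen \cite{NP}. For flag nestohedra, Volodin \cite{V} proved the two-sided estimate $0\le\gamma_i(P_B)\le\gamma_i(Pe^n)$. Here we consider upper bounds for arbitrary flag polytopes, using the language of the dual simplicial complexes.

For $n\ge4r$ let $J_r(n)$ be the join of $r$ cycles whose lengths have sum $n$ and differ by at most one. It is dual to a product of $r$ polygons. The flag analogue of the upper bound theorem is the following statement.

\begin{con*}[Lutz--Nevo, \cite{LN}]
Every flag homology $(2r-1)$-sphere $\Delta$ with $n$ vertices satisfies $f_i(\Delta)\le f_i(J_r(n))$ for all $i$. Equality for some $1\le i\le 2r-1$ implies $\Delta=J_r(n)$.
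\end{con*}

Adamaszek and Hladk\'y \cite{AH} proved this, also for homology manifolds, when $n$ is sufficiently large in terms of $r$. For all $n$, Zheng \cite{Z} settled the case $r=2$, and the case $r=3$, $i=1$. We complete the case $r=3$.

\begin{thm*}
Every flag homology $5$-manifold $\Delta$ with $n$ vertices satisfies $f_i(\Delta)\le f_i(J_3(n))$ for all $i$. Equality for some $2\le i\le5$ implies $\Delta=J_3(n)$.
\end{thm*}

For general $r$ we use the numbers $\varphi_j$ defined by $\sum_{F\in\Delta}z^{|F|}=\sum_j\varphi_j(z+z^2)^j$. For a join of cycles they are the elementary symmetric functions of the lengths, so they resemble the clique numbers of a graph without $(r+1)$-cliques. Clique numbers satisfy the Moon--Moser inequalities \cite{MM}, which in this notation read
\begin{equation}\label{MM}
s^2\varphi_s^2\le n\varphi_{s-1}\varphi_s+(s^2-1)\varphi_{s-1}\varphi_{s+1},\qquad 2\le s\le r.
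\end{equation}
We prove the first and the last of them.

\begin{thm*}
Every flag homology $(2r-1)$-sphere with $n$ vertices, $r\ge2$, satisfies
$$4\varphi_2^2\le n^2\varphi_2+3n\varphi_3,\qquad r^2\varphi_r\le n\varphi_{r-1}.$$
Both are equalities for joins of cycles of equal length.
\end{thm*}

The second inequality is a sharp flag version of Nikulin's bound \cite{N} on the average size of a $2$-face.

These results fall short of the full conjecture. We do not prove \eqref{MM} for $2<s<r$, and we do not prove the stronger form of the conjecture for $\gamma$-vectors. For $r\ge4$ we obtain the conjectured bounds on edges and facets only under additional hypotheses (Theorem \ref{CW} and Corollary \ref{trans}).

\section{Enumerative polynomials of flag complexes}
Fix a field. A \emph{homology manifold} is a connected simplicial complex, orientable over this field, in which the link of each nonempty face has the homology of a sphere of the appropriate dimension. Over $\mathbb Z/2$ this includes all triangulations of closed connected manifolds. A \emph{homology sphere} is a complex in which all links, including that of the empty face, have the homology of spheres of the appropriate dimensions.

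Throughout, $\Delta$ is a flag homology manifold of dimension $d-1$ with $n$ vertices, and $f_i$ is the number of its $i$-faces. Links of nonempty faces are induced subcomplexes and are flag homology spheres. We have $n\ge2d$. Put
$$f(z)=\sum_{F\in\Delta}z^{|F|},\qquad h(t)=(1-t)^df\Big(\frac t{1-t}\Big).$$

For spheres and for odd-dimensional manifolds the Dehn--Sommerville equations say that $f(-1-z)=(-1)^df(z)$. So for $d=2r$ we can write
$$f(z)=\varphi(u)=\sum_{j=0}^r\varphi_ju^j,\qquad u=z+z^2.$$
Comparing coefficients, we get
$$\varphi_1=n,\qquad \varphi_2=f_1-n,\qquad \varphi_3=f_2-2f_1+2n,\qquad \varphi_r=f_{d-1}.$$
For the join of cycles of lengths $n_1,\dots,n_r$ we have $\varphi(u)=\prod(1+n_iu)$.

The next fact and its proof are due to Gal \cite{Gal}.

\begin{prop}\label{four}
A flag homology $4$-sphere with $k$ vertices has at most $2\lfloor(k-2)^2/4\rfloor$ facets.
\end{prop}
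\begin{proof}
Here $f(z)=(1+2z)(1+(k-2)u+bu^2)$, and the number of facets is $2b$. Suppose that $b>(k-2)^2/4$. Then $b>16$, since $k\ge10$, and $-1/2$ is the only real root of $f$.

By \cite{CF}, the series $1/f(-z)$ counts the elements of a partially commutative monoid, so its coefficients are nonnegative. By Pringsheim's theorem, some root of $f$ of least modulus is real. Thus all five roots have modulus at least $1/2$. The product of their moduli is $1/(2b)$, so $b\le16$, a contradiction.
\end{proof}

\section{Non-neighbours}
Let $U_v$ be the set of vertices that are different from $v$ and not adjacent to $v$. We denote the induced subcomplex by $U_v$ as well. Put
$$m_v=|U_v|+3,\qquad N=f_{d-1},\qquad N_v=\#\{\text{facets containing }v\}.$$
In a join of cycles, $m_v$ is the length of the cycle through $v$. In general, $\lk v$ has $n+2-m_v$ vertices. Let $G$ be the graph of non-edges of $\Delta$.

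Every facet $R$ of $\lk v$ lies in exactly one facet $R\cup\{w\}$ of $\Delta$ with $w\ne v$. By flagness $w\in U_v$. In particular, $m_v\ge4$.

\begin{lem}\label{basic}
Let $d\ge2$.
\begin{enumerate}
\item[1)] If $p,q$ are non-adjacent and $\lk p\subset\lk q$, then $\Delta=\{p,q\}*\lk p$. This applies whenever $U_p=\{q\}$.
\item[2)] The complex $U_v$ is connected. If $d\ge4$ and $U_v$ has no triangles, then it is a tree.
\end{enumerate}
\end{lem}
\begin{proof}
1) In the subcomplex $\{p,q\}*\lk p$ every ridge already lies in two facets. Any two facets of $\Delta$ are connected by a sequence of facets sharing ridges, so this subcomplex is all of $\Delta$.

2) The closed star of $v$ is an induced contractible subcomplex. Poincar\'e--Lefschetz duality gives $H_i(U_v)\cong\widetilde H^{d-1-i}(\Delta)$. For $i=0$ this shows that $U_v$ is connected. If $U_v$ is a graph and $d\ge4$, then $H^1(\Delta)\cong H_{d-2}(U_v)=0$. Hence $H_1(U_v)\cong H^{d-2}(\Delta)\cong H_1(\Delta)=0$.
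\end{proof}

The next proof is Goodman's count of triangles \cite{Go}. Connectedness of $U_v$ supplies the exact correction term.

\begin{thm}\label{low}
Let $d=2r\ge4$. Then
\begin{equation}\label{good}
\frac{4\varphi_2^2}n\le\sum_v(n-m_v)^2\le n\varphi_2+3\varphi_3.
\end{equation}
\end{thm}
\begin{proof}
We have $n-m_v=\deg v-2$, and the sum of these numbers is $2\varphi_2$. The first inequality is therefore the Cauchy--Schwarz inequality.

For an edge $e=\{v,w\}$, let $a(e)$ be the number of vertices adjacent to both ends. Let $b(e)$ be the number of vertices adjacent to neither end. Then $\deg v+\deg w=n+a(e)-b(e)$.

By flagness $\sum a(e)=3f_2$. The sum $\sum b(e)$ is the total number of edges in the complexes $U_v$. By Lemma \ref{basic} it is at least $\sum_v(|U_v|-1)=n(n-2)-2f_1$. So
$$\sum_v(\deg v)^2\le nf_1+3f_2-n^2+2n+2f_1.$$
Adding $4n-8f_1$ to both sides, we obtain
$$\sum_v(\deg v-2)^2\le n(f_1-n)+3(f_2-2f_1+2n).\qedhere$$
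\end{proof}

We shall need a way to recognize a cycle as a join factor. We write $C_m$ for the cycle of length $m$.

\begin{lem}\label{split}
Let $d\ge4$. Suppose that $U_v$ is a tree and that $m_w=m\ge5$ for all $w$ in the component of $G$ containing $v$. Then $\Delta=C_m*L'$ for a flag homology sphere $L'$.
\end{lem}
\begin{proof}
Put $L=\lk v$, and let $p$ be a leaf of $U_v$. Its $m-3$ non-neighbours include $v$ and exactly $m-5$ vertices of $U_v$. So $p$ has exactly one non-neighbour $b$ in $L$. Choose a non-neighbour $a$ of $b$ in $L$.

The vertex $a$ and all vertices of $\lk_La$ are adjacent to $p$. Lemma \ref{basic}, applied to $\lk a$, gives $\lk a=\{v,p\}*\lk_La$. Thus $p$ is the only neighbour of $a$ in $U_v$.

It follows that $a$ lies in the component of $G$ containing $v$, so it has $m-3$ non-neighbours. These must be $b$ and the $m-4$ vertices of $U_v\setminus\{p\}$. By Lemma \ref{basic} again, $L=\{a,b\}*L'$.

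Let $q$ be another leaf. It is not adjacent to $a$, so $a$ is its unique non-neighbour in $L$. The same argument shows that $q$ is the only neighbour of $b$ in $U_v$. A third leaf would be adjacent to neither $a$ nor $b$, which is impossible. Hence $U_v$ is a path from $p$ to $q$.

An inner vertex of this path is not adjacent to $v,a,b$ or to $m-6$ vertices of the path. These are all of its non-neighbours. Therefore $v,a,p,\dots,q,b$ is an induced cycle of length $m$, and each of its vertices is adjacent to every vertex of $L'$. Flagness finishes the proof.
\end{proof}

\section{The upper bound theorem for $r=3$}
We count facets by the maximal degree argument that Erd\H os \cite{E} used for Tur\'an's theorem. The new point is that almost every facet is counted twice.

\begin{lem}\label{step}
Let $d\ge4$. Suppose that every flag homology $(d-2)$-sphere with $k$ vertices has at most $M(k)$ facets, where $M$ is strictly increasing for $k\ge2d-2$. Put $m=\min_vm_v$. Then
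$$N\le\frac m2\,M(n+2-m).$$
If equality holds and $m\ge5$, then $\Delta=C_m*L'$ for a flag homology sphere $L'$.
\end{lem}
\begin{proof}
Choose $v$ with $m_v=m$. By flagness, a facet either contains $v$ or meets $U_v$, and it cannot do both. The facets with exactly one vertex in $U_v$ correspond bijectively to the facets of $\lk v$, so there are $N_v$ of them. Each of the remaining $N-2N_v$ facets that miss $v$ has at least two vertices in $U_v$. Thus
$$\sum_{w\in U_v}N_w\ge N_v+2(N-2N_v).$$
Since $N_w\le M(n+2-m_w)\le M(n+2-m)$ for every $w$, we get
$$2N\le3N_v+\sum_{w\in U_v}N_w\le m\,M(n+2-m).$$

In the case of equality, no facet has three vertices in $U_v$. So $U_v$ is a tree by Lemma \ref{basic}. Also $m_w=m$ for all $w\in U_v$. We may repeat the argument with any such $w$ in place of $v$, so $m_w=m$ on the whole component of $G$ containing $v$. Lemma \ref{split} applies.
\end{proof}

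As a first application we recover the result of \cite{Z} in dimension three.

\begin{cor}\label{three}
If $d=4$, then $N\le\lfloor n^2/4\rfloor$, with equality only for $J_2(n)$.
\end{cor}
\begin{proof}
Take $M(k)=2k-4$. Then $N\le m(n-m)\le\lfloor n^2/4\rfloor$.

Assume equality. Then $m$ and $n-m$ differ by at most one. If $m\ge5$, Lemma \ref{step} gives $\Delta=C_m*C_{n-m}$.

If $m=4$, then $n\le9$, and $\Delta$ is the suspension of a flag $2$-sphere with $6$ or $7$ vertices. The degree sum of this sphere is $24$ or $30$, so it has a vertex with exactly one non-neighbour. Hence it is itself a suspension, and $\Delta=C_4*C_{n-4}$.
\end{proof}

\begin{thm}\label{six}
Let $\Delta$ be a flag homology $5$-manifold with $n$ vertices. Then $f_i(\Delta)\le f_i(J_3(n))$ for all $i$. Equality for some $2\le i\le5$ implies $\Delta=J_3(n)$.
\end{thm}
\begin{proof}
Let $n_1,n_2,n_3$ be the lengths of the cycles in $J_3(n)$, and put $T=n_1n_2n_3$. We have
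$$f_1=n+\varphi_2,\quad f_2=2\varphi_2+\varphi_3,\quad f_3=\varphi_2+3\varphi_3,\quad f_4=3\varphi_3,\quad f_5=\varphi_3.$$
So it is enough to show that $\varphi_2\le n_1n_2+n_1n_3+n_2n_3=\lfloor n^2/3\rfloor$, that $\varphi_3\le T$, and that $\varphi_3=T$ only for $J_3(n)$.

The bound on $\varphi_2$ is Zheng's \cite{Z}, and we include a short proof. Put $Y=\sum_v(n-m_v)^2$. Proposition \ref{four} gives $6\varphi_3=\sum N_v\le Y/2$. By \eqref{good} we get $Y\le n\varphi_2+Y/4$. Hence
$$\frac{3\varphi_2^2}n\le\frac{3Y}4\le n\varphi_2,$$
and $\varphi_2\le n^2/3$.

Now apply Lemma \ref{step} with $M(k)=2\lfloor(k-2)^2/4\rfloor$. It gives
$$\varphi_3=N\le m\lfloor(n-m)^2/4\rfloor\le T,$$
because the middle term is a product of three positive integers with sum $n$.

Suppose that $N=T$. We claim that $\Delta$ has a cycle as a join factor. For $m\ge5$ this is Lemma \ref{step}.

For $m=4$, Lemma \ref{basic} shows that $\Delta$ is the suspension of a flag homology $4$-sphere $L$. This sphere has $n-2$ vertices and $T/2$ facets. Let $m'$ be the minimum of the numbers $m_v$ in $L$. If $m'=4$, then $L$ is a suspension, and $\Delta$ has the factor $C_4$. If $m'\ge5$, apply Lemma \ref{step} to $L$ with $M(k)=\lfloor k^2/4\rfloor$, as Corollary \ref{three} allows. We obtain
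$$\frac T2\le\frac{m'}2\lfloor(n-m')^2/4\rfloor\le\frac T2.$$
Equality holds, so $L$ has the factor $C_{m'}$. This proves the claim.

Write $\Delta=C_k*L''$. Then $L''$ is a flag homology $3$-sphere with $n-k$ vertices, and
$$T=k\,f_3(L'')\le k\lfloor(n-k)^2/4\rfloor\le T.$$
By Corollary \ref{three}, $L''=J_2(n-k)$. The three cycle lengths have sum $n$ and product $T$, so they differ by at most one.
\end{proof}

Together with the uniqueness for $i=1$ proved in \cite{Z}, this is the Lutz--Nevo conjecture for $r=3$.

\section{Inequalities in all even dimensions}
In this section, until Theorem \ref{CW}, $\Delta$ is a flag homology sphere and $d=2r$. For a facet $F$ and a vertex $w\notin F$, put
$$S(w,F)=F\cap U_w.$$
This set is nonempty by flagness.

\begin{cons*}[Athanasiadis]
Fix a facet $F$. For $S\subset F$, let $\Gamma_S$ be the subcomplex induced on the vertices $w\notin F$ with $S(w,F)\subset S$. The complexes $\Gamma_S$ form a vertex-induced homology subdivision of the simplex $F$, with $\dim\Gamma_S=|S|-1$. It is the restriction to one facet of the subdivision of the cross-polytope constructed in the proof of \cite[Theorem 1.5]{A}.

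The local $h$-polynomials $\ell_S(t)$ are defined by $h(\Gamma_S)=\sum_{S'\subset S}\ell_{S'}$. They have nonnegative coefficients and satisfy $t^{|S|}\ell_S(1/t)=\ell_S(t)$. This is a theorem of Stanley \cite{St}, extended to homology subdivisions in \cite{A}.
\end{cons*}

\begin{prop}\label{facet}
For every facet $F$ and every $0\le t\le1$,
\begin{equation}\label{key}
\sum_{v\in F}h(\lk v)(t)\le(1+t)\sum_{j=0}^{r-1}(d-2j)\varphi_j\,t^j(1-t)^{d-2-2j}.
\end{equation}
\end{prop}
\begin{proof}
By flagness, the faces of $\Delta$ are the sets $E\sqcup H$ with $E\subset F$ and $H\in\Gamma_{F\setminus E}$. Hence
$$h(t)=\sum_{E\subset F}t^{|E|}h(\Gamma_{F\setminus E})=\sum_{S\subset F}\ell_S(t)(1+t)^{d-|S|}.$$
In the same way, for $v\in F$,
$$h(\lk v)=\sum_{S\subset F\setminus\{v\}}\ell_S(t)(1+t)^{d-1-|S|}.$$
Differentiating the first formula, we find
$$\frac{d\cdot h-2th'}{1-t}=\sum_{v\in F}h(\lk v)+\sum_{S\subset F}\frac{|S|\ell_S-2t\ell_S'}{1-t}\,(1+t)^{d-|S|}.$$

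Write $\ell_S=\sum\ell_{S,i}t^i$. By symmetry,
$$|S|\ell_S-2t\ell_S'=\sum_{i<|S|/2}(|S|-2i)\,\ell_{S,i}\,(t^i-t^{|S|-i}),$$
which is nonnegative for $0\le t<1$. So the left side of \eqref{key} is at most $(d\cdot h-2th')/(1-t)$.

Substituting $h=\sum_j\varphi_jt^j(1-t)^{d-2j}$ into this expression gives the right side of \eqref{key}. The case $t=1$ follows by continuity.
\end{proof}

\begin{thm}\label{top}
Every flag homology $(2r-1)$-sphere with $n$ vertices satisfies $r^2\varphi_r\le n\varphi_{r-1}$.
\end{thm}
\begin{proof}
At $t=1$, inequality \eqref{key} reads $\sum_{v\in F}N_v\le4\varphi_{r-1}$. Summing over the $\varphi_r$ facets, we get
$$\sum_vN_v^2\le4\varphi_{r-1}\varphi_r.$$
On the other hand, $\sum_vN_v=2r\varphi_r$. So the left side is at least $4r^2\varphi_r^2/n$.
\end{proof}

Theorems \ref{low} and \ref{top} give the second theorem of the introduction. For joins of cycles of equal length we have $\varphi_j=\binom rj(n/r)^j$, and both inequalities become equalities.

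\begin{cor}
In a flag simple polytope of dimension $2r$ with $n$ facets, the average number of vertices of a $2$-face is at most
$$\frac{(4r-2)n}{(r-1)n+2r}.$$
Products of $r$ equal polygons with at least four sides attain this bound.
\end{cor}
\begin{proof}
The polytope has $\varphi_r$ vertices, and each lies in $\binom{2r}2$ faces of dimension two. The number of such faces is the coefficient of $z^{2r-2}$ in $f(z)$, namely $\binom r2\varphi_r+\varphi_{r-1}$. Apply Theorem \ref{top}.
\end{proof}

Let $\chi$ be the least total weight of a nonnegative weighting of the facets that covers every vertex with weight at least $1$. This is the fractional chromatic number of $G$, and $\chi\ge n/d$.

\begin{thm}\label{cover}
For all $z\ge0$ we have $f(z)\le\big(1+2\chi(z+z^2)\big)^r$. In particular, $f_{d-1}\le(2\chi)^r$.
\end{thm}
\begin{proof}
Put $t=z/(1+z)$, so that $u=t/(1-t)^2$. Since $\sum_vf(\lk v)(z)=f'(z)$, we have
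$$\sum_vh(\lk v)(t)=(1+t)(1-t)^{d-2}\varphi'(u).$$
The right side of \eqref{key} equals $(1+t)(1-t)^{d-2}(d\varphi-2u\varphi')$.

All the numbers $h(\lk v)(t)$ are nonnegative. Summing \eqref{key} with the weights of an optimal cover therefore gives $\varphi'\le\chi(d\varphi-2u\varphi')$. Equivalently,
$$(\log\varphi)'\le\frac{2r\chi}{1+2\chi u}.$$
Integrate from $u=0$.
\end{proof}

\begin{cor}\label{trans}
Suppose that some probability distribution on the facets contains all vertices with the same probability, as happens when $\Delta$ is vertex-transitive. Then $f_{d-1}\le(n/r)^r$.
\end{cor}
\begin{proof}
In this case $\chi=n/d$.
\end{proof}

Our last inequality is an analogue of the Caro--Wei bound for independent sets, improved by a factor of two. The count of vertices with one and with two non-neighbours in a facet goes back to Fajtlowicz \cite{F}.

\begin{thm}\label{CW}
Let $\Delta$ be a flag homology manifold of dimension $d-1\ge1$. Suppose that $2m_v\le3m_w$ for all non-adjacent vertices $v,w$. Then
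$$\sum_v\frac1{m_v}\le\frac d2.$$
If $d=2r$, then $f_1(\Delta)\le f_1(J_r(n))$.
\end{thm}
\begin{proof}
For non-adjacent $v,w$, let $c_k(w,v)$ be the number of facets $F\ni v$ with $|S(w,F)|=k$.

The function $c_1$ is symmetric, by exchanging $v$ and $w$ in $F$. The function $c_2$ is symmetric too. Indeed, $c_2(w,v)$ is a sum over the faces $H$ of size $d-2$ whose link contains both $v$ and $w$. This link is a cycle. The contribution of $H$ is $2$ minus the number of common neighbours of $v$ and $w$ in it.

Put $x_v=1/m_v$ and $x(S)=\sum_{v\in S}x_v$. Then
$$Nd-3\sum_vx_vN_v=\sum_F\sum_{v\in F}x_v|U_v|=\sum_F\sum_{w\notin F}x(S(w,F)).$$
By the two symmetries, the last sum does not change if we replace $x(S(w,F))$ by $|S(w,F)|\,x_w$ in all terms with $|S(w,F)|\le2$. In every other term the hypothesis gives $x(S(w,F))\ge3\cdot\frac23x_w=2x_w$.

For a fixed $w$, exactly $N_w$ facets contain $w$, and exactly $N_w$ further facets have $|S(w,F)|=1$. So the sum is at least
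$$\sum_wx_w\big(N_w+2(N-2N_w)\big)=2N\sum_wx_w-3\sum_wx_wN_w.$$
This proves the first assertion.

Let $d=2r$ and $a=\lfloor n/r\rfloor$. Every positive integer $m$ satisfies $m\ge2a+1-a(a+1)/m$, with equality for $m=a$ and $m=a+1$. Hence
$$\sum_vm_v\ge(2a+1)n-a(a+1)r,$$
and equality holds for $J_r(n)$. It remains to note that $f_1=\binom n2-\frac12\sum_v(m_v-3)$.
\end{proof}

\begin{ex*}
Consider the flag simple $6$-polytopes with $16$ facets. For the product of two pentagons and a hexagon,
$$\varphi(u)=1+16u+85u^2+150u^3.$$
By Theorem \ref{six}, every such polytope has at most $150$ vertices, $450$ edges, $535$ faces of dimension two, $320$ of dimension three and $101$ of dimension four. Any one that is not combinatorially this product has fewer than $150$ vertices.
\end{ex*}

\end{document}
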